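\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\osf}{{\normalfont\textsf{X}}}
\newcommand{\osfY}{{\normalfont\textsf{Y}}}
\newcommand{\alf}{\mathscr{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\TCO}{\widetilde{\mathcal{O}}}
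\newcommand{\bN}{\mathbf{N}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\coker}{\operatorname{coker}}

\title{The complexity of classifying subshifts with specification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Subshifts, specification, conjugacy, flow equivalence, C*-algebras, K-theory, Borel reducibility}
\subjclass[2020]{Primary: 37B10, 03E15. Secondary: 46L55, 46L80, 37A55}

\begin{abstract}
We compare three classification problems for subshifts with the specification property by means of Borel reducibility. Deka, Kwietniak, Peng and Sabok, working on Bowen's Problem~32, proved that conjugacy of these subshifts is not treeable. We show that it is not a universal countable Borel equivalence relation. In contrast, we show that flow equivalence of binary subshifts with specification is universal, and that isomorphism of countable graphs reduces to Morita equivalence of their C*-algebras. Thus the three problems have strictly increasing complexity. For the last two results, we prescribe the Boolean algebra of follower sets of a subshift and use it to compute K-theory.
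\end{abstract}

\maketitle

\section{Introduction}
The specification property was introduced by Bowen in \cite{Bowen}. For a subshift, it says that any two allowed words can be joined by a word of a fixed length. Mixing shifts of finite type and mixing sofic shifts have this property, and so do uncountably many other subshifts. Problem~32 in Bowen's list of open problems asks for a classification of all of them, see \cite{DKPS}.

Borel reducibility gives a way to measure how hard such a classification must be. Conjugacy of subshifts over a finite alphabet is a countable Borel equivalence relation, and Clemens proved that it is \emph{universal}, that is, every countable Borel equivalence relation reduces to it, \cite{Clemens}. Gao, Jackson and Seward extended this to subshifts over all countable groups that are not locally finite, \cite{GJS}. For subshifts with specification, Deka, Kwietniak, Peng and Sabok proved that conjugacy is neither hyperfinite nor treeable, \cite{DKPS}, so that no classification by concrete invariants exists. More recently, Li proved non-treeability for transitive one-sided binary subshifts, \cite{Li}. The results of \cite{DKPS} leave open whether conjugacy of subshifts with specification is universal, that is, whether Bowen's problem is as hard as the classification of all subshifts.

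The aim of this paper is to answer this question, and to answer it also for flow equivalence. The two answers are different. Conjugacy of subshifts with specification is not universal, and it does not even lie above the universal treeable relation (Theorem~\ref{conjugacy} and Corollary~\ref{treeable}). Flow equivalence of binary subshifts with specification is universal (Theorem~\ref{flow}). Morita equivalence of the associated C*-algebras is harder still: it is not Borel (Theorem~\ref{morita}).

Our main construction rests on the approach to subshifts of Boava, de Castro, Gon\c{c}alves and van Wyk, \cite{BCGW}, which extends work of Matsumoto and Carlsen, \cite{Matsumoto, Carlsen}. They pass from a subshift $\osf$ to the Boolean algebra generated by its follower sets and their translates. This Boolean algebra defines a C*-algebra $\TCO_\osf$, whose K-theory can be read from it by a formula of Bates, Carlsen and Pask, \cite{BCP}. In \cite{BCGW} the formula is used to distinguish given subshifts. We use it in the opposite direction. We build subshifts with specification in which the follower sets are prescribed, so that $K_0(\TCO_\osf)$ is a prescribed direct sum of abelian groups indexed by a free group. The construction requires a base point in the free group, and the main step is to show that moving the base point is a flow equivalence (Proposition~\ref{basepoint}).

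Several other ideas are borrowed. Realizing row operations by flow equivalences goes back to Franks, \cite{Franks}. Enlarging an integer matrix to a positive one with the same kernel and cokernel is a standard device for graph C*-algebras, see \cite{Szymanski}. The obstruction to universality is Hjorth's theorem that Bernoulli shifts of free groups do not reduce to profinite actions, \cite{Hjorth}, in the spectral form developed by Kechris and by Epstein and Tsankov, \cite{Kechris, ET}. What we add there is the observation that it applies to conjugacy through periodic points, and we include the short argument that is needed. We do not identify the bireducibility class of conjugacy of subshifts with specification, and we do not decide whether conjugacy of arbitrary one-sided subshifts is universal.

We now describe the contents of each section. Section~\ref{symbolic} collects the definitions and the known results that we use.

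In Section~\ref{matrices}, we associate a subshift with a matrix of partial maps. We show that certain row operations preserve its flow equivalence class. Under a mild hypothesis, we describe its follower sets, and we prove that it has specification and that its C*-algebra is a Kirchberg algebra.

In Section~\ref{k-theory}, we compute the K-theory of these C*-algebras and realize prescribed groups. Section~\ref{complexity} contains the main results, Theorems~\ref{conjugacy}, \ref{flow} and \ref{morita}.

\section{Symbolic Dynamics}\label{symbolic}
Throughout, $\N=\{0,1,2,\ldots\}$, alphabets are finite, and $\Gamma$ is the free group on two generators. We write $e$ for the identity of $\Gamma$, and $S$ for the set consisting of the two generators and their inverses.

\subsection{Subshifts and their C*-algebras}
A \emph{two-sided subshift} is a nonempty closed set $\Lambda\subseteq\alf^\Z$ with $\sigma(\Lambda)=\Lambda$, where $\sigma$ is the shift map. A \emph{one-sided subshift} is a nonempty closed set $\osf\subseteq\alf^\N$ with $\sigma(\osf)\subseteq\osf$. Restricting the points of $\Lambda$ to $\N$ gives a one-sided subshift $\Lambda^+$. The \emph{language} $\CL$ of a subshift is the set of finite words that occur in its points. A \emph{conjugacy} is a homeomorphism that commutes with the shifts. It is always the restriction of a sliding block code defined on the full shift, and there are only countably many such codes.

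\begin{definition}
A two-sided subshift has \emph{specification} if there is $k\in\N$ such that, for all $\alpha,\beta\in\CL$, there is a word $\gamma$ of length $k$ with $\alpha\gamma\beta\in\CL$.
\end{definition}

A subshift with specification has a \emph{synchronizing word} $\mu\in\CL$, meaning that $\alpha\mu,\mu\beta\in\CL$ implies $\alpha\mu\beta\in\CL$, see \cite{Bertrand}. Hence its periodic points are dense: any $\alpha\in\CL$ lies in a word $\mu\gamma\alpha\gamma'\mu\in\CL$, and the periodic point obtained by repeating $\mu\gamma\alpha\gamma'$ belongs to the subshift.

Two two-sided subshifts are \emph{flow equivalent} if there is a homeomorphism between their suspensions that maps orbits to orbits and preserves orientation. If $C\subseteq\Lambda$ is clopen and every orbit visits $C$ with bounded gaps, then the first return map to $C$ is flow equivalent to $\Lambda$. By the theorem of Parry and Sullivan, flow equivalence of subshifts is generated by conjugacies and symbol expansions, \cite{PS, BCE}.

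Let $\osf$ be a one-sided subshift. For $\alpha,\beta\in\CL$, set
\[C(\alpha,\beta):=\{\beta x\in\osf:\alpha x\in\osf\}.\]
The \emph{follower set} of a word $\alpha$ is $F_\alpha:=\{x\in\osf:\alpha x\in\osf\}$, and its \emph{cylinder set} $Z_\alpha$ consists of the points of $\osf$ that begin with $\alpha$. Let $\CU$ be the Boolean algebra generated by the sets $C(\alpha,\beta)$. Following \cite[Definition~3.1]{BCGW}, $\TCO_\osf$ is the universal unital C*-algebra generated by a unital representation $\{p_U:U\in\CU\}$ of $\CU$ by projections, and by partial isometries $\{s_a:a\in\alf\}$, such that $s_\beta s_\alpha^*s_\alpha s_\beta^*=p_{C(\alpha,\beta)}$. Here $s_\alpha=s_{\alpha_1}\cdots s_{\alpha_n}$. In particular, $s_\alpha^*s_\alpha=p_{F_\alpha}$ and $s_\alpha s_\alpha^*=p_{Z_\alpha}$. For a two-sided subshift, we write $\TCO_\Lambda:=\TCO_{\Lambda^+}$.

\begin{theorem}\label{known}
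Let $\osf$ be a one-sided subshift.
\begin{enumerate}[(i)]
\item \cite[Theorem~5.1]{BCGW}, \cite{BCP}. Define $\Phi$ on $\operatorname{span}_\Z\{\chi_U:U\in\CU\}$ by
\[(\Phi f)(x)=\sum_{a\,:\,ax\in\osf}f(ax).\]
Then $K_1(\TCO_\osf)\cong\ker(1-\Phi)$ and $K_0(\TCO_\osf)\cong\coker(1-\Phi)$, with $[1]$ corresponding to $\chi_\osf$.
\item \cite[Section~6]{BCGW}. The algebra $\TCO_\osf$ is the C*-algebra of a second countable Hausdorff ample Deaconu--Renault groupoid. Its unit space is the Stone dual of $\CU$, and the $p_U$ are the characteristic functions of the compact open sets of units. The groupoid is topologically principal if $\CU$ contains no singleton.
\item \cite{BC}. If $\Lambda$ and $\Lambda'$ are flow equivalent, then $\TCO_\Lambda$ and $\TCO_{\Lambda'}$ are Morita equivalent.
\end{enumerate}
\end{theorem}

Deaconu--Renault groupoids are amenable, so $\TCO_\osf$ is nuclear and satisfies the UCT, see \cite{Renault, Tu}. A \emph{Kirchberg algebra} is a separable, nuclear, simple and purely infinite C*-algebra. By the Kirchberg--Phillips theorem, two Kirchberg algebras satisfying the UCT are Morita equivalent if and only if they have isomorphic $K_0$ and $K_1$. If they are unital, then they are isomorphic if and only if, in addition, the classes of the units can be matched, \cite{Phillips}.

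\subsection{Borel reducibility}
Let $E$ and $E'$ be equivalence relations on standard Borel spaces. We write $E\leq_B E'$ if there is a Borel map $f$ such that $xEy$ if and only if $f(x)E'f(y)$. We write $E<_BE'$ if, moreover, $E'\not\leq_BE$. A Borel equivalence relation is \emph{countable} if its classes are countable. The orbit relation $E_\infty$ of the action $A\mapsto gA$ of $\Gamma$ on the set $2^\Gamma$ of its subsets is a universal countable Borel equivalence relation, \cite{DJK}.

We identify a subshift with its language. Then the subshifts over a fixed alphabet form a standard Borel space, in which those with specification form a Borel set. A conjugacy or a symbol expansion is described by finite data, and each choice of data defines a Borel partial injection between spaces of subshifts. Therefore, conjugacy and flow equivalence are countable Borel equivalence relations.

\section{Subshifts of matrices of partial maps}\label{matrices}
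Fix a countably infinite set $W$, and let $V:=W\cup\{\infty\}$, where $\infty\notin W$.

\begin{definition}
A partial map $\theta$ from $V$ to $V$ is \emph{admissible} if it is empty, or if its domain is cofinite and contains $\infty$, and one of the following holds:
\begin{enumerate}[(i)]
\item $\theta$ is constant;
\item $\theta(\infty)=\infty$ and $\theta^{-1}(w)$ is finite for every $w\in W$.
\end{enumerate}
\end{definition}

The admissible maps form a monoid $\Sigma$ under composition. We denote the identity map by $\iota$, and the constant map $V\to\{\infty\}$ by $\flat$. Let $\N[\Sigma]$ be the semiring of finite formal sums of elements of $\Sigma$. We identify a finite subset of $\Sigma$ with the sum of its elements.

Let $M$ be a $3\times3$ matrix over $\N[\Sigma]$, and let $I$ be the identity matrix. The \emph{letters} of $M$ are the summands of the entries of $I+M$, counted with multiplicity. If the letter $a$ is a summand $\theta$ of the $(i,j)$ entry, we say that $a$ \emph{leads from $j$ to $i$}, and we define a partial map $\theta_a$ on $V\times\{1,2,3\}$ by
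\[\theta_a(v,j):=(\theta(v),i),\qquad v\in\dom\theta.\]
For a word $\alpha=\alpha_1\cdots\alpha_n$, set $\theta_\alpha:=\theta_{\alpha_1}\circ\cdots\circ\theta_{\alpha_n}$. Since $\Sigma$ is closed under composition, we have the following.
\begin{equation}\label{top}
\text{If $\alpha_n$ leads from $j$, then $\theta_\alpha$ is nonempty if and only if $(\infty,j)\in\dom\theta_\alpha$.}
\end{equation}

\begin{definition}
The subshift $\Lambda_M$ consists of the two-sided sequences of letters of $M$ in which every finite block $\alpha$ has $\theta_\alpha$ nonempty.
\end{definition}

Any word $\alpha$ with $\theta_\alpha$ nonempty can be extended indefinitely in both directions by the three letters coming from $I$. Hence these words are exactly the language of $\Lambda_M$.

\subsection{Row operations}
We write $M\sim M'$ if $\Lambda_M$ and $\Lambda_{M'}$ are flow equivalent. For $i\neq j$ and $\theta\in\Sigma$, let $e_{ij}(\theta)$ be the matrix obtained from $I$ by placing $\theta$ in the $(i,j)$ entry.

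\begin{lemma}\label{row}
If $i\neq j$ and $\theta$ is a summand of $M_{ij}$, then $e_{ij}(\theta)M\sim M$.
\end{lemma}

\begin{proof}
Let $a$ be the letter given by this summand. In a point of $\Lambda_M$, each occurrence of $a$ is followed by a letter $b$ that leads to $j$, and $b\neq a$ because $i\neq j$. Remove $a$ from the alphabet and, for each letter $b$ leading to $j$, add a letter $[ab]$ with $\theta_{[ab]}=\theta_a\theta_b$. This removes $\theta$ from the $(i,j)$ entry of $I+M$, and then adds $\theta$ times row $j$ of $I+M$ to row $i$. The result is $I+e_{ij}(\theta)M$.

The substitution $[ab]\mapsto ab$ does not change the partial map of a word. Thus it identifies $\Lambda_{e_{ij}(\theta)M}$ with the first return map to the clopen set $\{x\in\Lambda_M:x_{-1}\neq a\}$, which every orbit visits with gaps at most $2$.
\end{proof}

Given a finite set $H\subseteq\Sigma$, we say that $M$ is \emph{$H$-full} if every element of $H$ is a summand of every entry in the first two rows of $M$. This property is preserved by left multiplication by any $e_{ij}(\theta)$.

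\begin{lemma}\label{words}
If $M$ is $H$-full, $\eta$ is a nonempty product of elements of $H$, and $i\in\{1,2\}$, then $e_{i3}(\eta)M\sim M$.
\end{lemma}

\begin{proof}
We use induction on the number of factors of $\eta$, for all $H$-full matrices and both values of $i$ at once. For one factor, apply Lemma~\ref{row}. Otherwise, write $\eta=\theta\eta'$ with $\theta\in H$, and let $\{i,j\}=\{1,2\}$. We have
\[e_{j3}(\eta')\,e_{ij}(\theta)\,e_{i3}(\eta)=e_{ij}(\theta)\,e_{j3}(\eta').\]
Left multiplication by $e_{ij}(\theta)$ preserves the $\sim$-class of any $H$-full matrix by Lemma~\ref{row}, and the same is true of $e_{j3}(\eta')$ by induction. Hence
\[e_{i3}(\eta)M\sim e_{j3}(\eta')e_{ij}(\theta)e_{i3}(\eta)M=e_{ij}(\theta)e_{j3}(\eta')M\sim M.\qedhere\]
\end{proof}

For $P,Q,H\in\N[\Sigma]$, define
\[M(P,Q,H):=\begin{pmatrix}P+H&Q+H&H\\ \iota+H&\iota+H&H\\ \iota&\iota&\iota\end{pmatrix}.\]
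Later, $P$ and $Q$ will determine the K-theory, while $H$ will provide specification.

\begin{proposition}\label{basepoint}
Let $H,H'\subseteq\Sigma$ be finite sets that contain $\iota$ and generate the same monoid. Then $M(P,Q,H)\sim M(P,Q,H')$.
\end{proposition}

\begin{proof}
Notice that $M(P,Q,K+\eta)=e_{13}(\eta)e_{23}(\eta)M(P,Q,K)$ for all $K\in\N[\Sigma]$ and $\eta\in\Sigma$. Adding the elements of $H'$ one at a time and using Lemma~\ref{words}, we obtain $M(P,Q,H)\sim M(P,Q,H+H')$. The same argument applies with $H$ and $H'$ exchanged.
\end{proof}

\subsection{Follower sets}
\begin{definition}
A finite set $H\subseteq\Sigma$ is \emph{complete} if $\iota,\flat\in H$ and, for every $w\in W$, the monoid generated by $H$ contains the constant map $V\to\{w\}$ and a map with domain $V\setminus\{w\}$.
\end{definition}

For the rest of this section, let $M=M(P,Q,H)$ with $H$ complete, and let $\osf:=\Lambda_M^+$. Notice that $\iota$ is a summand of every entry of $M$. Also, for each $j$, every product of elements of $H$ is realized by a word leading from $j$ to $1$. Let $\ell$ be the letter in the $(1,1)$ entry of $I$. For each $j$, fix a letter $c_j$ given by $\iota$ and leading from $1$ to $j$, a letter $d_j$ given by $\iota$ and leading from $j$ to $1$, and a letter $b_j$ given by $\flat$ and leading from $j$ to $1$.

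\begin{lemma}\label{state}
For $x\in\osf$, let $j_n$ be the index from which $x_n$ leads. The sequence $\theta_{x_0\cdots x_n}(\infty,j_n)$ is eventually constant, and its eventual value defines a surjection $q:\osf\to V\times\{1,2,3\}$. Moreover, $F_\alpha=q^{-1}(\dom\theta_\alpha)$ and $q(\alpha x)=\theta_\alpha(q(x))$ for every word $\alpha$ and every $x\in F_\alpha$.
\end{lemma}

\begin{proof}
The terms of the sequence are defined by \eqref{top}. If the maps of all the letters of $x$ fix $\infty$, then the sequence is constant. Otherwise, some $\theta_{x_m}$ is a constant map, and the sequence is constant for $n\geq m$.

By \eqref{top}, $\alpha x\in\osf$ if and only if $\theta_{x_0\cdots x_n}(\infty,j_n)\in\dom\theta_\alpha$ for all large $n$. This proves the last statement. For surjectivity, note that $q(\ell^\infty)=(\infty,1)$. If $\alpha$ leads from $1$ to $1$ and realizes the constant map $V\to\{w\}$, then $q(\alpha\ell^\infty)=(w,1)$. The remaining values are obtained by prefixing $c_j$.
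\end{proof}

\begin{proposition}\label{kirchberg}
The subshift $\Lambda_M$ has specification, and $\TCO_\osf$ is a Kirchberg algebra.
\end{proposition}

\begin{proof}
Let $\alpha,\beta$ be nonempty words of the language. Suppose that the last letter of $\alpha$ leads from $j$ and the first letter of $\beta$ leads to $k$. The map of $c_j\ell^mb_k$ sends all of $V\times\{k\}$ to $(\infty,j)$. Hence, by \eqref{top},
\begin{equation}\label{glue}
\alpha\,c_j\ell^mb_k\,\beta\in\CL\quad\text{for all }m\geq0.
\end{equation}
This proves specification.

Let $U\in\CU$ be nonempty, and fix $x\in U$. By Lemma~\ref{state}, whether a point $y$ belongs to $C(\alpha,\beta)$ depends only on its first $|\beta|$ letters and on $q(\sigma^{|\beta|}y)$. Hence there is $m$ such that membership in $U$ depends only on $y_0\cdots y_m$ and on $q(\sigma^iy)$ for $i\leq m$. Put $\gamma:=x_0\cdots x_nc_{j_n}$, where $n\geq m$. If $y\in Z_{\gamma b_k}$, then $q(\sigma^{n+1}y)=(\infty,j_n)$. When $n$ is large, this gives $q(\sigma^iy)=q(\sigma^ix)$ for all $i\leq m$. Therefore,
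\[Z_{\gamma b_1}\cup Z_{\gamma b_2}\cup Z_{\gamma b_3}\subseteq U.\]
These three cylinder sets are nonempty and disjoint, so $U$ is not a singleton. Thus the groupoid of Theorem~\ref{known}(ii) is topologically principal.

The sets $F_{\gamma b_k}=q^{-1}(V\times\{k\})$ partition $\osf$. It follows that $t:=\sum_ks_{\gamma b_k}$ satisfies
\[t^*t=1\quad\text{and}\quad tt^*=\sum_kp_{Z_{\gamma b_k}}\leq p_U.\]
So every nonzero $p_U$ generates $\TCO_\osf$ as an ideal, and the groupoid is minimal. Since $tt^*\leq p_{Z_\gamma}\neq1$, the unit is an infinite projection, and hence so is every nonzero $p_U$. The reduced C*-algebra of a minimal, topologically principal, Hausdorff ample groupoid is simple, and it is purely infinite if the characteristic function of each nonempty compact open set of units is infinite, see \cite[Theorem~4.1]{BCS}. Our groupoid is amenable, so this completes the proof.
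\end{proof}

\section{K-Theory}\label{k-theory}
Let $\CZ$ be the group of functions $f:V\to\Z$ such that $f(w)=f(\infty)$ for all but finitely many $w\in W$. Thus $\CZ=\Z^{(W)}\oplus\Z1$, where $\Z^{(W)}$ consists of the functions with finite support contained in $W$. For a partial map $\theta$, let $\theta^*f$ be equal to $f\circ\theta$ on $\dom\theta$, and to $0$ elsewhere. If $\theta$ is admissible, then $\theta^*$ preserves $\CZ$. We extend this notation additively to $\N[\Sigma]$.

\begin{theorem}\label{kgroups}
Let $M=M(P,Q,H)$ with $H$ complete, and consider $P^*-Q^*:\CZ\to\CZ$. Then
\[K_0(\TCO_{\Lambda_M})\cong\coker(P^*-Q^*)\quad\text{and}\quad K_1(\TCO_{\Lambda_M})\cong\ker(P^*-Q^*).\]
Moreover, $[1]=0$ in $K_0(\TCO_{\Lambda_M})$.
\end{theorem}

\begin{proof}
Let $\CU_0\subseteq\CU$ be the Boolean algebra generated by the follower sets. We first describe it. Each $\dom\theta_\alpha$, for $\alpha$ nonempty, is empty or has the form $(V\setminus D)\times\{j\}$ with $D\subseteq W$ finite. The set $V\times\{j\}$ occurs as the domain of $\theta_{d_j}$, and every $(V\setminus\{w\})\times\{j\}$ occurs because $H$ is complete. Therefore, by Lemma~\ref{state}, the map $f\mapsto f\circ q$ identifies $\CZ^3$ with $\operatorname{span}_\Z\{\chi_U:U\in\CU_0\}$. This subgroup is invariant under $\Phi$, which acts on it as $\sum_a\theta_a^*$.

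Next, let $|\gamma|\geq|\beta|$. The set $\{x\in F_\gamma:\gamma x\in C(\alpha,\beta)\}$ is $F_\gamma\cap F_{\alpha\gamma'}$ if $\gamma=\beta\gamma'$, and is empty if $\gamma$ does not begin with $\beta$. Hence, for each $U\in\CU$ and all large $n$, the function
\[\Phi^n\chi_U=\sum_{|\gamma|=n}\chi_{\{x\in F_\gamma\,:\,\gamma x\in U\}}\]
belongs to $\CZ^3$. So $\Phi$ is locally nilpotent on the quotient of $\operatorname{span}_\Z\{\chi_U:U\in\CU\}$ by $\CZ^3$, and $1-\Phi$ is bijective on this quotient. By the snake lemma, the kernel and cokernel in Theorem~\ref{known}(i) can be computed on $\CZ^3$.

For $f=(f_1,f_2,f_3)\in\CZ^3$, the $j$th coordinate of $(\Phi-1)f$ is $\sum_iM_{ij}^*f_i$. Writing $u:=H^*f_1+H^*f_2+f_3$, we get
\[(\Phi-1)f=(P^*f_1+f_2+u,\ Q^*f_1+f_2+u,\ u).\]
Apply the automorphism $f\mapsto(f_1,\,Q^*f_1+f_2,\,u)$ to the domain, and the automorphism $y\mapsto(y_1-y_2,\,y_2-y_3,\,y_3)$ to the codomain. Then $\Phi-1$ becomes $(P^*-Q^*)\oplus\mathrm{id}\oplus\mathrm{id}$. The function $\chi_\osf=(1,1,1)$ becomes $(0,0,1)$, which is zero in the cokernel.
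\end{proof}

In order to work over a single alphabet, we need presentations in which each generator appears in a bounded number of relations. Let $\operatorname{Sub}$ be the compact space of subgroups of $\Z^{(\N)}$, and let $\{\delta_n\}_{n\in\N}$ be the standard basis of $\Z^{(\N)}$. If $\kappa:\N\to\N\cup\{\infty\}$ has finite fibres over $\N$, define $\kappa^*$ on $\Z^{(\N)}$ by $\kappa^*\delta_n=\sum_{\kappa(m)=n}\delta_m$.

\begin{lemma}\label{presentation}
With each $N\in\operatorname{Sub}$ one can associate, in a Borel way, maps $\kappa^N_1,\ldots,\kappa^N_4:\N\to\N\cup\{\infty\}$ with finite fibres over $\N$, such that
\[T_N:=(\kappa^N_1)^*+(\kappa^N_2)^*-(\kappa^N_3)^*-(\kappa^N_4)^*\]
is injective and has cokernel isomorphic to $\Z^{(\N)}/N$.
\end{lemma}

\begin{proof}
Suppose that $N$ has an element whose last nonzero coordinate is the $n$th. Among such elements with least positive $n$th coordinate, let $r_n$ be the first in a fixed enumeration of $\Z^{(\N)}$. Division with remainder shows that the $r_n$ so defined form a basis of $N$.

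Take the free abelian group with generators $\delta_{m,k}$, for $m,k\in\N$. In increasing order of $n$, write $r_n$ as a sum of terms $\pm\delta_m$, and replace each term by $\pm\delta_{m,k}$, where $k$ is the least index for which $\delta_{m,k}$ has not yet been used. Call the result $\tilde r_n$. Our \emph{relations} are the elements $\tilde r_n$ and the elements $\delta_{m,k}-\delta_{m,k+1}$. The latter form a basis for the kernel of the surjection $\pi:\delta_{m,k}\mapsto\delta_m$, and $\pi(\tilde r_n)=r_n$. Hence the relations form a basis of $\pi^{-1}(N)$.

All nonzero coefficients in the relations are $\pm1$, and each generator appears at most twice with each sign. Enumerate the generators by $\N$, and do the same for the relations. Let $\kappa_1^N(m)$ and $\kappa_2^N(m)$ list the relations in which the $m$th generator appears with sign $+$, with unused values set to $\infty$. Define $\kappa_3^N$ and $\kappa_4^N$ in the same way for the sign $-$. Then $T_N\delta_n$ is the $n$th relation, which proves the statement about $T_N$. Every choice above can be made as the least element of a fixed countable list satisfying a Borel condition on $N$, so the construction is Borel.
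\end{proof}

The group $\Gamma$ acts on families $\bN=(N_h)_{h\in\Gamma}\in\operatorname{Sub}^\Gamma$ by $(g\bN)_h:=N_{g^{-1}h}$.

\begin{theorem}\label{realization}
There is a Borel map $\bN\mapsto\Lambda(\bN)$, from $\operatorname{Sub}^\Gamma$ to the binary subshifts with specification, satisfying the following conditions:
\begin{enumerate}[(i)]
\item $\TCO_{\Lambda(\bN)}$ is a Kirchberg algebra, with
\[K_0(\TCO_{\Lambda(\bN)})\cong\bigoplus_{h\in\Gamma}\Z^{(\N)}/N_h\quad\text{and}\quad K_1(\TCO_{\Lambda(\bN)})=0;\]
\item $\Lambda(g\bN)$ is flow equivalent to $\Lambda(\bN)$ for every $g\in\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $W=\Gamma\times\N$, and read $(h,\infty)$ as $\infty$. For $1\leq i\leq4$, define an admissible map $\theta_i:V\to V$ by $\theta_i(\infty)=\infty$ and $\theta_i(h,n)=(h,\kappa_i^{N_h}(n))$. Set
\[P_\bN:=\theta_1+\theta_2+\flat\quad\text{and}\quad Q_\bN:=\theta_3+\theta_4.\]
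The operator $P_\bN^*-Q_\bN^*$ fixes the constant function $1$. Since $\flat^*$ vanishes on $\Z^{(W)}$, it acts there as $\bigoplus_hT_{N_h}$. By Lemma~\ref{presentation}, it is injective, with cokernel $\bigoplus_h\Z^{(\N)}/N_h$.

Next, define admissible maps $\rho_k$ (for $k\in\Gamma$), $\tau_+$ and $\tau_-$, all fixing $\infty$, by
\[\rho_k(h,n)=(hk,n)\quad\text{and}\quad\tau_\pm(h,n)=(h,n\pm1),\]
except that $\tau_-(h,0)=\infty$. For $g\in\Gamma$, let $\zeta_g$ be the constant map $V\to\{(g,0)\}$, and let $\varepsilon_g$ be the identity map of $V\setminus\{(g,0)\}$. Put
\[H_g:=\{\iota,\flat,\tau_+,\tau_-,\zeta_g,\varepsilon_g\}\cup\{\rho_s:s\in S\}.\]
The monoid generated by $H_g$ contains every $\rho_k$. We have $\zeta_{gk}=\rho_k\zeta_g$ and $\varepsilon_{gk}=\rho_k\varepsilon_g\rho_{k^{-1}}$, so this monoid does not depend on $g$. It contains $\tau_+^n\zeta_h$, which is constant with value $(h,n)$, and $\varepsilon_h\tau_-^n$, which has domain $V\setminus\{(h,n)\}$. Hence $H_g$ is complete.

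Let $M_\bN:=M(P_\bN,Q_\bN,H_e)$. By Proposition~\ref{kirchberg} and Theorem~\ref{kgroups}, the subshift $\Lambda_{M_\bN}$ satisfies (i). The permutation of $V$ given by $(h,n)\mapsto(gh,n)$ and $\infty\mapsto\infty$ conjugates $P_\bN$, $Q_\bN$ and $H_e$ to $P_{g\bN}$, $Q_{g\bN}$ and $H_g$, respectively. Therefore, by Proposition~\ref{basepoint},
\[M_\bN\sim M(P_{g\bN},Q_{g\bN},H_g)\sim M(P_{g\bN},Q_{g\bN},H_e)=M_{g\bN}.\]
Thus the subshifts $\Lambda_{M_\bN}$ also satisfy (ii).

It remains to pass to two symbols. The matrix $M_\bN$ has $73$ letters, which we name $a_0,\ldots,a_{72}$ independently of $\bN$, with $a_0=\ell$. Let $\psi$ be the substitution $a_k\mapsto10^k$, and let $\Lambda(\bN)$ consist of all shifts of the images under $\psi$ of the points of $\Lambda_{M_\bN}$. The first return map to $\{x\in\Lambda(\bN):x_0=1\}$ is conjugate to $\Lambda_{M_\bN}$, so the two subshifts are flow equivalent. This gives (ii). It also gives (i), by Theorem~\ref{known}(iii), because K-theory and the property of being a Kirchberg algebra are Morita invariant.

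To check specification, let $u$ and $v$ be words in the language of $\Lambda(\bN)$. There are nonempty words $\alpha,\beta$ in the language of $\Lambda_{M_\bN}$ such that $u$ occurs in $\psi(\alpha)$ followed by at most $72$ symbols, and $v$ occurs in $\psi(\beta)$ preceded by at most $72$ symbols. In the image under $\psi$ of the word in \eqref{glue}, these occurrences are separated by $d+m$ symbols, where $d\leq290$ does not depend on $m$. Taking $m=290-d$, we obtain specification with the constant $290$.

Finally, by \eqref{top}, membership of a given word in the language of $\Lambda(\bN)$ is decided by finitely many evaluations of the maps $\kappa_i^{N_h}$. Hence $\bN\mapsto\Lambda(\bN)$ is Borel.
\end{proof}

The following example, based on Baer's types of rank one groups, provides the input for Theorem~\ref{flow}.

\begin{example}\label{rankone}
Fix an enumeration of $\Gamma$, and assign distinct primes $p_u$ to the finite binary words $u$. For $A\subseteq\Gamma$, let $A|n$ be the word formed by the first $n$ values of $\chi_A$. Set
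\[\Pi_A:=\{p_{A|n}:n\in\N\}\quad\text{and}\quad G_A:=\Z[1/p:p\in\Pi_A].\]
Notice that $\Pi_A\subseteq\Pi_B$ implies $A=B$. Also, a nonzero element of $G_A$ is divisible by all powers of a prime $p$ if and only if $p\in\Pi_A$.

Let $N(A)\in\operatorname{Sub}$ be generated by the elements $\delta_n-m_n\delta_{n+1}$, where $m_n=\prod_{k\leq n}p_{A|k}$. Then $A\mapsto N(A)$ is Borel, and $\delta_n\mapsto(m_0\cdots m_{n-1})^{-1}$ induces an isomorphism $\Z^{(\N)}/N(A)\cong G_A$.
\end{example}

\section{The complexity of subshifts with specification}\label{complexity}
We begin with conjugacy. Call a point $x$ \emph{eventually periodic} if $\sigma^ix=\sigma^jx$ for some $0\leq i<j$. In a two-sided subshift, this just means that $x$ is periodic. Let $\mu$ be the uniform product measure on $2^\Gamma$.

\begin{theorem}\label{conjugacy}
Fix an alphabet, and let $\mathscr{P}$ be the class of two-sided subshifts, or the class of one-sided subshifts, in which the eventually periodic points are dense. Let $\Omega\subseteq2^\Gamma$ be an invariant Borel set with $\mu(\Omega)=1$. Then there is no countable-to-one Borel map $f:\Omega\to\mathscr{P}$ such that $f(g\omega)$ is conjugate to $f(\omega)$ for all $g\in\Gamma$ and $\omega\in\Omega$.

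In particular, conjugacy of subshifts with specification is not a universal countable Borel equivalence relation.
\end{theorem}

\begin{proof}
For $\osf\in\mathscr{P}$, consider the finite set
\[\pi_n(\osf):=\{x\in\osf:\sigma^ix=\sigma^jx\text{ for some }0\leq i<j\leq n\}.\]
Each $\pi_n$ is a Borel function with finitely many values, and $\pi_{n+1}$ determines $\pi_n$. Together, these functions separate the elements of $\mathscr{P}$. A conjugacy from $\osf$ to $\osfY$ maps $\pi_n(\osf)$ onto $\pi_n(\osfY)$.

Suppose that $f$ exists. For $s\in S$, let $c_s(\omega)$ be the first sliding block code, in a fixed enumeration, that restricts to a conjugacy from $f(\omega)$ to $f(s\omega)$. Then $c_s$ is Borel, and
\begin{equation}\label{periodic}
\pi_n(f(s\omega))=c_s(\omega)\bigl(\pi_n(f(\omega))\bigr)\quad\text{for all }n.
\end{equation}
By the Lusin--Novikov theorem, there is a Borel map $\lambda:\Omega\to\N$ such that $(f,\lambda)$ is injective. Let $\CQ_n$ be the countable partition of $\Omega$ according to the value of $(\pi_n(f(\omega)),\lambda(\omega))$. These partitions increase and separate points, so they generate the Borel $\sigma$-algebra. In the sums below, we omit atoms of measure zero.

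Choose $\omega$ according to $\mu$, and then choose $\omega'$ according to $\mu$ conditioned on the atom of $\CQ_n$ that contains $\omega$. The probability that $s\omega$ and $s\omega'$ lie in a common atom of $\CQ_n$ is
\[a_n(s):=\sum_{D,D'\in\CQ_n}\frac{\mu(sD\cap D')^2}{\mu(D)}.\]
Consider the countably valued function $\varphi(\omega):=(c_s(\omega),\lambda(s\omega))$. By \eqref{periodic}, $s\omega$ and $s\omega'$ lie in a common atom whenever $\varphi(\omega)=\varphi(\omega')$. The probability of this equality is $\int\sum_z\mu(\varphi=z\mid\CQ_n)^2\,d\mu$, which tends to $1$ by martingale convergence and Fatou's lemma. Hence $a_n(s)\to1$ for every $s\in S$.

Define unit vectors in $L^2(\Omega\times\Omega,\mu\times\mu)$ by
\[\xi_n:=\sum_{D\in\CQ_n}\mu(D)^{-1/2}\chi_{D\times D},\]
and let $\Gamma$ act diagonally. For $D,D'\in\CQ_n$, put $u=\mu(sD\cap D')/\mu(D)$ and $v=\mu(sD\cap D')/\mu(D')$. Since $u,v\in[0,1]$, we have $\sqrt{uv}\geq uv\geq u+v-1$. Therefore,
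\[\langle s\xi_n,\xi_n\rangle=\sum_{D,D'}\mu(sD\cap D')\sqrt{uv}\ \geq\ a_n(s)+a_n(s^{-1})-1\longrightarrow1.\]
On the other hand, $\langle\xi_n,1\rangle=\sum_D\mu(D)^{3/2}\to0$ by dominated convergence, because the atoms containing a given point decrease to a null set.

Thus the orthogonal complement of the constants has almost invariant unit vectors. But the diagonal action is a Bernoulli shift of the torsion-free group $\Gamma$, so the representation on this complement is a multiple of the regular representation. As $\Gamma$ is not amenable, this is a contradiction.

For the last statement, recall that subshifts with specification belong to $\mathscr{P}$, and note that a Borel reduction of $E_\infty$ is countable-to-one.
\end{proof}

\begin{corollary}\label{treeable}
Conjugacy of binary subshifts with specification and the universal treeable countable Borel equivalence relation are incomparable under $\leq_B$.
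\end{corollary}

\begin{proof}
The first relation is not treeable by \cite{DKPS}, and treeability passes downwards under Borel reductions of countable Borel equivalence relations. For the other direction, let $\Omega$ be the free part of $2^\Gamma$. It has measure $1$ and its orbit relation is treeable, so Theorem~\ref{conjugacy} applies.
\end{proof}

A flow equivalence may change the periods of periodic orbits, so \eqref{periodic} has no analogue for it. The next result shows that no other obstruction takes its place.

\begin{theorem}\label{flow}
There is a Borel map $A\mapsto\Lambda_A$, from $2^\Gamma$ to the binary subshifts with specification, such that the following are equivalent for all $A,B\subseteq\Gamma$:
\begin{enumerate}[(i)]
\item $B=gA$ for some $g\in\Gamma$;
\item $\Lambda_A$ and $\Lambda_B$ are flow equivalent;
\item $\TCO_{\Lambda_A}$ and $\TCO_{\Lambda_B}$ are Morita equivalent;
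\item $K_0(\TCO_{\Lambda_A})\cong K_0(\TCO_{\Lambda_B})$.
\end{enumerate}
In particular, flow equivalence of binary subshifts with specification is a universal countable Borel equivalence relation.
\end{theorem}

\begin{proof}
With the notation of Example~\ref{rankone} and Theorem~\ref{realization}, set $\bN_A:=(N(h^{-1}A))_{h\in\Gamma}$ and $\Lambda_A:=\Lambda(\bN_A)$. Then $\bN_{gA}=g\bN_A$, and
\[K_0(\TCO_{\Lambda_A})\cong\bigoplus_{h\in\Gamma}G_{h^{-1}A}.\]
So (i)$\Rightarrow$(ii) follows from Theorem~\ref{realization}(ii). The implication (ii)$\Rightarrow$(iii) is Theorem~\ref{known}(iii), and (iii)$\Rightarrow$(iv) is Morita invariance of K-theory.

(iv)$\Rightarrow$(i) The summand $G_A$ of $K_0(\TCO_{\Lambda_A})$ has a nonzero element that is divisible by all powers of every prime in $\Pi_A$. Hence $\bigoplus_hG_{h^{-1}B}$ also has such an element. One of its coordinates, say the one in $G_{h^{-1}B}$, is nonzero and has the same divisibility property. Therefore $\Pi_A\subseteq\Pi_{h^{-1}B}$, which gives $B=hA$.
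\end{proof}

\begin{theorem}\label{morita}
Isomorphism of countable graphs is Borel reducible to the relation ``$\TCO_\Lambda$ is Morita equivalent to $\TCO_{\Lambda'}$'' on binary subshifts with specification. In particular, this relation is not Borel.
\end{theorem}

\begin{proof}
By a theorem of Paolini and Shelah, isomorphism of countable graphs is Borel reducible to isomorphism of abelian groups with underlying set $\N$, even of torsion-free ones, \cite{PaoliniShelah}. Given such a group $G$, let $N_e$ be the kernel of the homomorphism $\Z^{(\N)}\to G$ that sends $\delta_n$ to $n$, and let $N_h=\Z^{(\N)}$ for $h\neq e$. The map $G\mapsto\Lambda(\bN)$ is Borel. By Theorem~\ref{realization}, $\TCO_{\Lambda(\bN)}$ is a Kirchberg algebra with $K_0\cong G$ and $K_1=0$, and it satisfies the UCT. The Kirchberg--Phillips theorem shows that this map is a reduction. The last statement holds because isomorphism of countable graphs is not Borel, \cite{FS}.
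\end{proof}

\begin{remark}
For the subshifts $\Lambda_{M_\bN}$ over $73$ letters, the class of the unit is zero by Theorem~\ref{kgroups}. Hence, over that alphabet, Theorems~\ref{flow} and \ref{morita} also hold with isomorphism of C*-algebras in place of Morita equivalence.
\end{remark}

\begin{corollary}
On the space of binary subshifts $\Lambda$ with specification,
\[\text{conjugacy}\ <_B\ \text{flow equivalence}\ <_B\ \text{Morita equivalence of }\TCO_\Lambda.\]
Moreover, conjugacy of arbitrary two-sided binary subshifts is Borel bireducible with the second relation, and it is not Borel reducible to the first.
\end{corollary}

\begin{proof}
The first two relations are countable Borel equivalence relations. The second is universal by Theorem~\ref{flow}, and the first is not by Theorem~\ref{conjugacy}. Theorem~\ref{flow} also reduces $E_\infty$ to the third relation, which is not Borel by Theorem~\ref{morita}. The last statement follows from the universality of conjugacy of arbitrary two-sided subshifts, \cite{Clemens}.
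\end{proof}

\end{document}
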